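\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^{N-1}}
\newcommand{\MM}{\mathcal{M}_0^{-}}

\title{A short proof of a quantitative Gidas-Ni-Nirenberg-type\\ theorem for the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dipierro, Gon\c{c}alves da Silva, Poggesi and Valdinoci proved that positive solutions of the Dirichlet problem for $-\Delta_p u=f(u)$ are close in~$L^1$ to a translate of their Schwarz rearrangement when the domain is close to a ball. We give a short proof of their theorem.

The proof uses neither the quantitative isoperimetric inequality, nor the quantitative P\'olya-Szeg\H{o} principle, nor any information on the critical set. After a change of the dependent variable, the gradient of the solution has length at most one, up to an error that is small in~$L^1$. It then suffices to integrate along segments.

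The argument gives the explicit stability exponent $1/(N+p'+2)$, with a constant independent of the Lipschitz constant of~$f$.
\end{abstract}

\section{Introduction}

A classical theorem of Gidas, Ni and Nirenberg~\cite{GNN}, proved by moving planes, says that a positive solution of $-\Delta u=f(u)$ in a ball, vanishing on the boundary, is radial and decreasing if~$f$ is Lipschitz. For positive~$f$ in the plane, Lions~\cite{Lions} found another proof, which plays the Pohozaev identity against the isoperimetric inequality. His method was carried over to the $p$-Laplacian in~$\R^N$ by Kesavan and Pacella~\cite{KP} for~$p=N$, and by Serra~\cite{Serra} for every~$p>1$.

The stability of this symmetry was studied by moving planes in~\cite{Rosset, CCPP, Gatti}, and a nonlocal version is treated by rearrangements in~\cite{BP}. The Lions-Serra method was made quantitative by Dipierro, Gon\c{c}alves da Silva, Poggesi and Valdinoci~\cite{DGPV} and, independently and with different hypotheses and deficit, by Ciraolo and Li~\cite{CL}.

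Both of these works rest on the quantitative P\'olya-Szeg\H{o} principle of Cianchi, Esposito, Fusco and Trombetti~\cite{CEFT}. There one shows, by the quantitative isoperimetric inequality~\cite{FMP}, that most level sets are nearly balls, and then, by a delicate argument, that the balls are nearly concentric. In~\cite{DGPV} that scheme is followed step by step, with the support of a $P$-function computation and of a refinement of the second order estimates of~\cite{DS}. In~\cite{CL} the result of~\cite{CEFT} is applied directly, after a comparison of Talenti type.
\medskip

The purpose of this paper is to prove the main theorem of~\cite{DGPV} without these stability and regularity results.

Let us fix the setting. Let $N\ge2$, $p\in(1,+\infty)$ and $p':=p/(p-1)$. In a bounded $C^2$ domain $\Omega\subset\R^N$, with outer unit normal~$\nu$, consider
\begin{equation}\label{problem}
\begin{cases}
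-\Delta_p u:=-\operatorname{div}(|\nabla u|^{p-2}\nabla u)=f(u)&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The nonlinearity~$f$ is locally Lipschitz on~$[0,+\infty)$, satisfies $f>\phi_0$ for a constant~$\phi_0>0$, and we are in one of two cases:
\begin{itemize}
\item[(a)] $p<N$ and $\phi\le f\le\frac{N}{N-p}\phi$ for some nonincreasing function $\phi\ge0$;
\item[(b)] $p\ge N$.
\end{itemize}
Let $B_r$ be the ball of radius~$r$ about the origin, let $\omega_N:=|B_1|$, and define~$R$ by $|B_R|=|\Omega|$. The deficit of~\cite{DGPV} is
\begin{equation}\label{deficit}
\eps:=D(\Omega)+\inf_{x_0\in\R^N}\int_{\partial\Omega}\left|\frac{N|\Omega|}{\HH(\partial\Omega)}-\langle x-x_0,\nu\rangle\right|d\HH,
\qquad D(\Omega):=\frac{\HH(\partial\Omega)}{\HH(\partial B_R)}-1.
\end{equation}
We extend~$u$ by zero outside~$\Omega$, and write
\[
u^*(x):=\inf\big\{t\ge0:\ |\{u>t\}|\le\omega_N|x|^N\big\}
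\]
for its Schwarz rearrangement. Finally, if~$H$ is the mean curvature of~$\partial\Omega$ (equal to~$1$ for the unit ball), we set
\[
M:=\max_{\overline\Omega}u,\qquad L:=\max_{[0,M]}f,\qquad \MM:=\max_{\partial\Omega}\max\{-H,0\}.
\]

\begin{theorem}\label{main}
Let $\Omega$ and~$f$ be as above, with either {\rm(a)} or {\rm(b)} in force, and let $u\in C^{1,\alpha}(\overline\Omega)$ be a weak solution of~\eqref{problem}.

Then, with a constant $C=C(N,p,|\Omega|,\phi_0,M,L,\MM)$,
\begin{equation}\label{stability}
\min_{x_0\in\R^N}\int_{\R^N}|u(x)-u^*(x+x_0)|\,dx\le C\eps^{\theta},\qquad\text{where }\ \theta:=\frac1{N+p'+2}.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem~1.1]{DGPV}. In that statement the exponent $\theta(N,p)$ is not specified, and the constant may also depend on~$\HH(\partial\Omega)$ and on~$\|f'\|_{L^\infty([0,M])}$. We do not claim that our exponent is optimal.
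\end{remark}

Two auxiliary results lead to Theorem~\ref{main}. To state them, write $u^*(x)=U(|x|)$ and, for $t\in[0,M)$, define~$\rho(t)$ by $|B_{\rho(t)}|=|\{u>t\}|$. For $r\in(0,R]$ let
\begin{equation}\label{defq}
S(r):=N\omega_Nr^{N-1},\qquad J(r):=\int_{B_r}f(u^*)\,dx,\qquad q(r):=\left(\frac{J(r)}{S(r)}\right)^{\frac1{p-1}}.
\end{equation}
Thus~$q$ is the slope that~$u^*$ would have if it solved the equation. We denote this slope at height~$t$, and the relative amount by which~$u^*$ falls short of it, by
\[
h(t):=q(\rho(t))\qquad\text{and}\qquad \eta(r):=1-\frac{|U'(r)|}{q(r)}.
\]
The first result says that the one-dimensional quantity~$\eta$ controls how far $|\nabla u|$ is from~$h(u)$. It involves the convex function
\[
\Psi(s):=s^p-ps+p-1,\qquad s\ge0,
\]
which is nonnegative and vanishes only at~$s=1$.

\begin{theorem}\label{levels}
In the setting of Theorem~\ref{main}, for all $0<a<b\le R$,
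\begin{equation}\label{levelineq}
\int_{\{U(b)<u<U(a)\}}\Psi\left(\frac{|\nabla u|}{h(u)}\right)dx\le(p-1)\int_a^bS(r)\,\eta(r)\,dr.
\end{equation}
In particular $\eta\ge0$, that is, $|U'|\le q$ a.e.\ in~$(0,R)$.
\end{theorem}

The second result expresses a weighted integral of~$\eta$ through boundary data.

\begin{theorem}\label{identity}
In the setting of Theorem~\ref{main}, let
\[
W(r):=rS(r)f(U(r))-\frac{N-p}{p}J(r).
\]
Then, for every $x_0\in\R^N$,
\begin{equation}\label{id}
p'\int_0^RWq\,\eta\,dr=N|\Omega|\,q(R)^p-\int_{\partial\Omega}|\nabla u|^p\langle x-x_0,\nu\rangle\,d\HH.
\end{equation}
\end{theorem}

\begin{remark}
The plan of the proof is easiest to see in a ball. There~\eqref{id} forces~$\eta=0$, and then~\eqref{levelineq} makes $\rho(u)$ a $1$-Lipschitz function. It vanishes at a maximum point~$y$ of~$u$, so $\rho(u(x))\le|x-y|$, that is, $u(x)\ge u^*(x-y)$. The two sides have the same integral, so they coincide. The shape of the level sets is never examined. To make this reasoning quantitative, we will only need to average over the points~$y$ at which~$u$ is almost maximal.
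\end{remark}

Several ingredients have earlier sources. Identity~\eqref{id} is the computation of~\cite{Lions, Serra} written in the radial variable; it corresponds to \cite[Theorem~1.4]{DGPV}, and we treat its boundary term as is done there. The inequality $|U'|\le q$ is due to Talenti~\cite{Talenti}. It was brought to this problem in~\cite{KP}, and its defect was estimated through the Pohozaev identity in \cite[Section~4]{CL}.

That $\rho(u)$ is $1$-Lipschitz is the key observation in the proofs by Ferone and Volpicelli~\cite{FV1, FV2} of the Brothers-Ziemer theorem~\cite{BZ}. Burchard and Ferone~\cite{BF} also integrate its gradient along segments and align~$u$ with~$u^*$ at the top. Those works concern exact extremals, whose level sets are already known to be balls. What we add is the integral form~\eqref{levelineq} of the Lipschitz bound and the averaging argument of Section~\ref{sec:main}, which together replace~\cite{CEFT, FMP, DS}.
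\medskip

Section~\ref{sec:facts} lists the standard facts that we use. Theorem~\ref{identity} is proved in Section~\ref{sec:identity}, a boundary gradient bound in Section~\ref{sec:gradient}, Theorem~\ref{levels} in Section~\ref{sec:levels}, and Theorem~\ref{main} in Section~\ref{sec:main}.

\section{Notation and standard facts}\label{sec:facts}

The hypotheses of Theorem~\ref{main} are in force from now on. The letter~$C$ stands for positive constants depending only on $N$, $p$, $|\Omega|$, $\phi_0$, $M$, $L$ and~$\MM$, and $s_+:=\max\{s,0\}$.

The function~$u$ is Lipschitz on~$\R^N$. Schwarz rearrangement preserves both the distribution function and Lipschitz continuity (see~\cite{Baernstein}). Hence~$U$ is Lipschitz and nonincreasing, with $U(0)=M$, $U>0$ on~$[0,R)$ and $U=0$ on~$[R,+\infty)$. Moreover,
\begin{equation}\label{equi}
\{u^*>t\}=B_{\rho(t)}\qquad\text{and}\qquad\int_{\{u>t\}}f(u)\,dx=J(\rho(t))=h(t)^{p-1}S(\rho(t)).
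\end{equation}
If $U'(r)<0$, then $\rho(U(r))=r$. The substitution $t=U(r)$ therefore gives, for Borel functions~$G\ge0$ and $0\le a<b\le R$,
\begin{equation}\label{change}
\int_{U(b)}^{U(a)}G(t,\rho(t))\,dt=\int_a^bG(U(r),r)\,|U'(r)|\,dr.
\end{equation}
Also, directly from~\eqref{defq},
\begin{equation}\label{qbounds}
\left(\frac{\phi_0r}{N}\right)^{p'-1}\le q(r)\le Q:=\left(\frac{LR}{N}\right)^{p'-1}\qquad\text{for }r\in(0,R].
\end{equation}

Let $k\ge0$ be a bounded Borel function on~$[0,M]$. By the chain rule, $x\mapsto\int_0^{u(x)}k(t)\,dt$ is a Lipschitz function with gradient $k(u)\nabla u$ a.e. By the coarea formula and the isoperimetric inequality (see~\cite{EG}), with~$P$ denoting perimeter,
\begin{equation}\label{coarea}
\int_\Omega k(u)|\nabla u|\,dx=\int_0^Mk(t)\,P(\{u>t\})\,dt\ge\int_0^Mk(t)\,S(\rho(t))\,dt.
\end{equation}

We need three facts about the equation. First, $u$ is of class~$C^2$ near every point of~$\Omega$ where $\nabla u\ne0$, since the equation is uniformly elliptic there (see~\cite{GT}). Second, testing with $\min\{1,\operatorname{dist}(\cdot,\partial\Omega)/\tau\}$ and letting~$\tau\to0$ gives
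\begin{equation}\label{flux}
\int_{\partial\Omega}|\nabla u|^{p-1}\,d\HH=\int_\Omega f(u)\,dx=q(R)^{p-1}S(R).
\end{equation}
Third, with $F(t):=\int_0^tf(s)\,ds$, the Pohozaev identity
\begin{equation}\label{pohozaev}
\int_\Omega\left(NF(u)-\frac{N-p}{p}\,uf(u)\right)dx=\frac1{p'}\int_{\partial\Omega}|\nabla u|^p\langle x-x_0,\nu\rangle\,d\HH
\end{equation}
holds for every~$x_0\in\R^N$; for its validity for weak solutions in~$C^1(\overline\Omega)$, see~\cite{DMS}.

\section{An integral identity and proof of Theorem~\ref{identity}}\label{sec:identity}

\begin{proof}[Proof of Theorem~\ref{identity}]
By Fubini's theorem and~\eqref{equi},
\[
\int_\Omega F(u)\,dx=\int_0^Mf(t)\,|B_{\rho(t)}|\,dt\qquad\text{and}\qquad\int_\Omega uf(u)\,dx=\int_0^MJ(\rho(t))\,dt.
\]
Since $N|B_r|=rS(r)$, formula~\eqref{change} turns~\eqref{pohozaev} into
\begin{equation}\label{first}
p'\int_0^RW|U'|\,dr=\int_{\partial\Omega}|\nabla u|^p\langle x-x_0,\nu\rangle\,d\HH.
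\end{equation}
Next, the function $K:=rSq^p=rJq$ is a constant multiple of $r^{\frac{p-N}{p-1}}J^{p'}$. As $J'=Sf(U)$, logarithmic differentiation gives
\[
K'=rJq\left(\frac{p-N}{(p-1)r}+p'\,\frac{Sf(U)}{J}\right)=p'Wq.
\]
Since $K(0^+)=0$, we get $p'\int_0^RWq\,dr=K(R)=N|\Omega|q(R)^p$. Subtracting~\eqref{first} yields~\eqref{id}.
\end{proof}

\section{A gradient bound on the boundary}\label{sec:gradient}

The gradient of~$u$ enters~\eqref{id} only on~$\partial\Omega$, where it can be bounded by the classical barrier method (compare \cite[Chapter~14]{GT}). We use the familiar device of doubling the variables, so that no smoothness of the distance function is required.

\begin{lemma}\label{gradient}
Let $\lambda:=\big((N-1)\MM+L+1\big)/(p-1)$. Then $|\nabla u|\le e^{\lambda M}$ on~$\partial\Omega$.
\end{lemma}

\begin{proof}
Let $\psi(s):=\int_0^se^{\lambda(M-\tau)}\,d\tau$. This function is increasing, $\psi''=-\lambda\psi'$, and $\psi'\ge1$ on~$[0,M]$. Since $\psi(0)=0$ and $\psi'(0)=e^{\lambda M}$, it suffices to prove that
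\[
u(x)-\psi(|x-y|)\le0\qquad\text{for all }(x,y)\in\overline\Omega\times\partial\Omega.
\]
Suppose that the left-hand side has a positive maximum, at~$(x,y)$. Then $x\in\Omega$, the point~$y$ is a nearest boundary point to~$x$, and $s:=|x-y|<M$ because $\psi(M)\ge M$. Choose the axes so that $x-y=se_N$; thus~$e_N$ is the inner normal at~$y$.

Varying~$x$ alone, we find that $\nabla u(x)=\psi'(s)e_N\neq0$. So~$u$ is~$C^2$ near~$x$, and
\[
u_{NN}(x)\le\psi''(s)=-\lambda\psi'(s).
\]
Near~$y$, the boundary consists of the points $y+(\xi,\gamma(\xi))$ with $\xi\in\R^{N-1}$ small, where $\gamma(0)=0$, $\nabla\gamma(0)=0$ and $\Delta\gamma(0)=(N-1)H(y)$. Moving both~$x$ and~$y$ by $(\xi,\gamma(\xi))$ preserves their distance, so $\xi\mapsto u\big(x+(\xi,\gamma(\xi))\big)$ has a local maximum at~$0$. Its Laplacian at~$0$ is then nonpositive, which means that
\[
\sum_{i<N}u_{ii}(x)\le-\psi'(s)\Delta\gamma(0)\le(N-1)\MM\,\psi'(s).
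\]
We reach the contradiction
\[
-L\le\Delta_pu(x)=\psi'(s)^{p-2}\Big(\sum_{i<N}u_{ii}(x)+(p-1)u_{NN}(x)\Big)\le-(L+1)\psi'(s)^{p-1}\le-(L+1).\qedhere
\]
\end{proof}

\section{Level set estimates and proof of Theorem~\ref{levels}}\label{sec:levels}

\begin{proof}[Proof of Theorem~\ref{levels}]
Let $E:=\{U(b)<u<U(a)\}$. Let $k:=1/h$ on the interval $(U(b),U(a))$ and $k:=0$ elsewhere. On that interval $\rho\ge a$, so~$k$ is bounded by~\eqref{qbounds}. By~\eqref{change},
\[
X:=\int_0^Mk(t)\,S(\rho(t))\,dt=\int_a^bS\,\frac{|U'|}{q}\,dr.
\]
We consider the three terms of~$\Psi$ in turn. Testing~\eqref{problem} with $\int_0^{u}k(t)^p\,dt$, and using Fubini's theorem and~\eqref{equi}, we get
\[
\int_E\left(\frac{|\nabla u|}{h(u)}\right)^pdx=\int_0^Mk(t)^p\int_{\{u>t\}}f(u)\,dx\,dt=X.
\]
By~\eqref{coarea} and by the equimeasurability of~$u$ and~$u^*$, respectively,
\[
\int_E\frac{|\nabla u|}{h(u)}\,dx\ge X\qquad\text{and}\qquad|E|\le|B_b\setminus B_a|=\int_a^bS\,dr.
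\]
Hence the left-hand side of~\eqref{levelineq} is at most
\[
X-pX+(p-1)\int_a^bS\,dr=(p-1)\int_a^bS\eta\,dr.
\]
Since $\Psi\ge0$ and $a$, $b$ are arbitrary, it follows that $\eta\ge0$ a.e.
\end{proof}

Now that~$\eta$ has a sign, identity~\eqref{id} shows that it is small.

\begin{lemma}\label{small}
We have $\displaystyle\int_0^Rr^{p'}S(r)\,\eta(r)\,dr\le C\eps$.
\end{lemma}

\begin{proof}
We first observe that $(N-p)J(r)\le rS(r)f(U(r))$. In case~(b) this is trivial. In case~(a) it follows by integrating over~$B_r$, where $u^*\ge U(r)$, the inequalities
\[
(N-p)f(u^*)\le N\phi(u^*)\le N\phi(U(r))\le Nf(U(r)).
\]
Therefore $p'W\ge rSf(U)\ge\phi_0rS$, and $r^{p'}S\le CWq$ by~\eqref{qbounds}. As $\eta\ge0$, it remains to estimate the right-hand side of~\eqref{id}.

By Jensen's inequality and~\eqref{flux},
\[
\frac1{\HH(\partial\Omega)}\int_{\partial\Omega}|\nabla u|^p\,d\HH\ge\left(\frac{q(R)^{p-1}}{1+D(\Omega)}\right)^{p'}\ge q(R)^p\big(1-p'D(\Omega)\big).
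\]
So the right-hand side of~\eqref{id} is at most
\[
p'N|\Omega|\,Q^pD(\Omega)+\int_{\partial\Omega}|\nabla u|^p\left(\frac{N|\Omega|}{\HH(\partial\Omega)}-\langle x-x_0,\nu\rangle\right)d\HH.
\]
We conclude by applying Lemma~\ref{gradient} and taking the infimum over~$x_0$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{main}]
The integral in~\eqref{stability} is continuous in~$x_0$ and constant for large~$|x_0|$, so the minimum exists. It is at most~$2M|\Omega|$, so we may assume that $\eps^\theta<\min\{1,R\}$. It is enough to bound the minimum by~$C\delta$ for every~$\delta$ with
\[
\eps^\theta<\delta<\min\{1,R\}.
\]
For such a~$\delta$ we have $\eps\le\delta^{N+p'+2}$, and Lemma~\ref{small} gives
\begin{equation}\label{etasmall}
\int_\delta^RS\eta\,dr\le C\delta^{N+2},\qquad\text{and hence}\qquad\int_\delta^R\eta\,dr\le C\delta^3\le C\delta.
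\end{equation}

\emph{Step 1: a change of the dependent variable.} Let $T:=U(\delta)>0$ and
\[
\Gamma(t):=\int_{\min\{t,T\}}^T\frac{d\tau}{h(\tau)},\qquad t\in[0,M].
\]
By~\eqref{qbounds}, the function~$\Gamma$ is Lipschitz, with $\Gamma'\le-1/Q$ a.e.\ in~$(0,T)$. Moreover, $M-T=\int_0^\delta|U'|\,dr\le Q\delta$. Therefore
\begin{equation}\label{invert}
(t_1-t_2)_+\le Q\delta+Q\big(\Gamma(t_2)-\Gamma(t_1)\big)_+\qquad\text{for all }t_1,t_2\in[0,M].
\end{equation}
If $\delta<|z|<R$, then~\eqref{change} shows that $\Gamma(u^*(z))=\int_\delta^{|z|}(1-\eta)\,dr$. If $|z|\le\delta$, then $\Gamma(u^*(z))=0$. In both cases, by~\eqref{etasmall},
\begin{equation}\label{lower}
\Gamma(u^*(z))\ge|z|-C\delta\qquad\text{for all }z\in B_R.
\end{equation}

\emph{Step 2: the function $v:=\Gamma(u)$ is almost $1$-Lipschitz.} This function is Lipschitz on~$\R^N$. Almost everywhere, $|\nabla v|$ equals $|\nabla u|/h(u)$ in $\{0<u<T\}$ and vanishes outside this set. Let
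\[
g:=\big(|\nabla v|-1-\delta\big)_+.
\]
Since~$\Psi$ is convex and nonnegative, with $\Psi'(1)=0$ and $\Psi''\ge p(p-1)/2$ on~$[1,2]$,
\[
\Psi(s)\ge\Psi'(1+\delta)\,(s-1-\delta)_+\ge\frac{p(p-1)}2\,\delta\,(s-1-\delta)_+\qquad\text{for all }s\ge0.
\]
Thus Theorem~\ref{levels}, with $a=\delta$ and~$b=R$, and~\eqref{etasmall} give
\begin{equation}\label{gsmall}
\int_{\R^N}g\,dx\le C\delta^{N+1}.
\end{equation}

\emph{Step 3: integration along segments.} The function~$v$ vanishes on the compact set $A:=\{u\ge T\}$, and $|A|=|\{u^*\ge T\}|\ge\omega_N\delta^N$. Fix~$z\in B_R$. For a.e.~$y\in A$,
\[
\Gamma(u(y+z))=v(y+z)-v(y)\le|z|\int_0^1|\nabla v(y+sz)|\,ds\le|z|+R\delta+R\int_0^1g(y+sz)\,ds.
\]
We subtract~\eqref{lower} and use~\eqref{invert} with $t_1=u^*(z)$ and $t_2=u(y+z)$. This gives
\[
\big(u^*(z)-u(y+z)\big)_+\le C\delta+C\int_0^1g(y+sz)\,ds.
\]
Averaging over~$y\in A$ and using~\eqref{gsmall}, we obtain
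\[
\frac1{|A|}\int_A\big(u^*(z)-u(y+z)\big)_+\,dy\le C\delta+\frac{C}{|A|}\int_{\R^N}g\,dx\le C\delta.
\]
Now integrate over~$z\in B_R$. By Fubini's theorem, there is a point~$y\in A$ for which
\[
\int_{B_R}\big(u^*(z)-u(y+z)\big)_+\,dz\le C\delta.
\]
Finally, $u^*$ and~$u(y+\cdot)$ are nonnegative and have the same integral, and~$u^*$ vanishes outside~$B_R$. Hence
\[
\int_{\R^N}|u(x)-u^*(x-y)|\,dx=2\int_{B_R}\big(u^*(z)-u(y+z)\big)_+\,dz\le C\delta.\qedhere
\]
\end{proof}

\end{document}
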